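\documentclass[letterpaper,11pt]{amsart}
\title{Gaussian Conditional Independence Rules Need Exponentially Many Premises}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amsthm,amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\ind}{\mathrel{\perp\mkern-10mu\perp}}
\newcommand{\cm}{\mathcal{M}}
\newcommand{\cq}{\mathcal{Q}}
\newcommand{\cb}{\mathcal{B}}
\newcommand{\ct}{\mathcal{T}}
\newcommand{\cg}{\mathcal{G}}
\newcommand{\cz}{\mathcal{Z}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Cov}{Cov}

\begin{document}

\begin{abstract}
We determine, up to a constant factor, the number of premises needed to axiomatize conditional independence implication among $n$ regular Gaussian variables. For each $n\geq 6$ we construct $2^{n-4}+n-2$ statements which imply $X_1\ind X_2$, and no proper subset of which implies any further statement. On the other hand, $2^n-n-1$ premises always suffice. Every complete list of implications has doubly exponentially many members. If disjunctive conclusions are admitted, $2^{n/3-O(\log n)}$ premises are still needed.
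\end{abstract}

\maketitle

\section{Introduction}

How complicated must a complete set of rules for conditional independence (CI) be? Studen\'y \cite{Studeny1992} proved that no finite set of rules suffices for discrete random variables. Sullivant \cite{Sullivant2009} proved the same for regular Gaussians, and \v{S}ime\v{c}ek \cite{Simecek2006} obtained a similar result in the semidefinite setting. Sullivant's theorem gives, for each $n\geq4$, a set of $n$ statements on $n$ variables which implies $X_1\ind X_2$, while none of its proper subsets does.

More is now known about Gaussian rules. Ln\v{e}ni\v{c}ka and Mat\'u\v{s} \cite{Lnenicka2007} described all of them on four variables. Boege showed that those with two premises follow from the gaussoid axioms \cite{Boege2022}, and that the implication problem is polynomial-time equivalent to the existential theory of the reals \cite{Boege2021}. Implicational bases for related classes on few variables are computed in \cite{Boege2024}. These results leave open how fast the number of premises must grow with $n$, and we know of no earlier superpolynomial lower bound.

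We show that the true order of growth is $2^n$. Throughout, $X$ is Gaussian with positive definite covariance matrix $\Sigma$. A \emph{statement} is an expression $A\ind B|C$ with $A,B,C$ disjoint and $A,B$ nonempty, identified with $B\ind A|C$. A set of statements \emph{implies} a statement if every such $X$ satisfying the former satisfies the latter.

\begin{thm}\label{thm:main}
For each $n\geq 6$ there is a set $\cm$ of $2^{n-4}+n-2$ statements on $n$ variables such that
\begin{enumerate}
\item $\cm$ implies $X_1\ind X_2$, which is not in $\cm$, and
\item no proper subset of $\cm$ implies any statement that it does not contain.
\end{enumerate}
This is optimal up to a factor of $16$: every set of statements on $n$ variables is implied by a subset with at most $2^n-n-1$ elements.
\end{thm}

Call a list of valid implications on $n$ variables \emph{complete} if every valid implication on these variables follows by applying members of the list repeatedly.

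\begin{cor}\label{cor:list}
For $n\geq6$, every complete list contains an implication with at least $2^{n-4}+n-2$ premises, and has at least $2^{2^{n-5}-1}$ members. Some complete list has $2^{O(2^n\log n)}$ members, each with at most $2^n-n-1$ premises.
\end{cor}

Gaussians also obey \emph{disjunctive rules}, in which the premises imply that at least one of several statements holds. Theorem \ref{thm:main} does not exclude that case distinctions could replace its long implication by short rules. Our second theorem shows that the growth remains exponential. Logical consequence is meant propositionally, with the statements as atoms.

\begin{thm}\label{thm:disj}
Let $t\geq2$ and $n\geq 3t+8\lceil\log_2t\rceil+5$. There is a valid implication on $n$ variables, with conclusion $X_1\ind X_2$, which is not a logical consequence of the valid disjunctive rules with fewer than $2^t-1$ premises. This holds even if these rules may involve additional variables.
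\end{thm}

So the least $k$ for which disjunctive rules with at most $k$ premises characterize the Gaussian CI structures on $n$ variables lies between $2^{n/3-O(\log n)}$ and $2^n-n-1$. In this setting we do not determine the base of the exponential.

The proofs rest on three ideas. First, a connected covariance matrix stays connected when each variable is suitably either discarded or conditioned on, and for certain path-like matrices exactly one of the exponentially many choices works. Second, a chain of binomial constraints like those of \cite{Sullivant2009} turns the resulting disjunction into one marginal independence. Third, for Theorem \ref{thm:disj}, we mix the path with two independent Gaussian vectors so that almost no statement reveals which choice works. This gives a non-realizable structure with many realizable near neighbors, a scheme familiar from oracle lower bounds for matroids (see \cite{Geelen2011}).

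\section{The Proofs}

We identify variables with their indices and write unions by juxtaposition. The \emph{elementary} statement $x\ind y|K$ is written $(xy|K)$, and $x,y$ are its \emph{endpoints}. Let $\sigma_{xy|K}$ be the conditional covariance. Then $A\ind B|C$ holds if and only if $\sigma_{xy|C}=0$ for all $x\in A$ and $y\in B$, and
\begin{equation}\label{eq:rec}
\sigma_{xy|Kz}=\sigma_{xy|K}-\frac{\sigma_{xz|K}\,\sigma_{yz|K}}{\sigma_{zz|K}}.
\end{equation}

The \emph{chain} of a variable $a$ along a sequence $w_0,\ldots,w_r$ consists of the statements $(aw_j|w_{j-1})$ for $1\leq j\leq r$. They say that
$$\sigma_{aw_j}=\sigma_{aw_{j-1}}\,\sigma_{w_{j-1}w_j}/\sigma_{w_{j-1}w_{j-1}}.$$
When the chain holds, $\sigma_{aw_r}\neq0$ if and only if $\sigma_{aw_0}$ and all $\sigma_{w_{j-1}w_j}$ are nonzero.

The upper bound in Theorem \ref{thm:main} is a direct application of Studen\'y's multi-information method \cite{Studeny2005}.

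\begin{prop}\label{prop:upper}
Every set of statements on $n$ variables is implied by a subset with at most $2^n-n-1$ elements.
\end{prop}

\begin{proof}
Scale $\Sigma$ to have unit diagonal and put $h(K)=\log\det\Sigma_{K,K}$, so that $h(K)=0$ for $\#K\leq1$. By the equality case of Fischer's inequality for the conditional covariance matrix, $A\ind B|C$ holds if and only if
$$h(AC)+h(BC)-h(ABC)-h(C)=0.$$
These are linear equations in the $2^n-n-1$ remaining values of $h$. Choose a basis among those given by the set.
\end{proof}

\subsection{Connected covariance matrices}

The \emph{graph} of a covariance matrix has an edge $xy$ whenever $\sigma_{xy}\neq0$. We call the matrix \emph{connected} if its graph is. The next lemma is an analogue of Tutte's theorem on connected matroids \cite{Tutte1966}. For $\#S=2$ it is essentially due to Geiger and Heckerman \cite{Geiger1990}.

\begin{lemma}\label{lem:conn}
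Let $\Sigma$ be connected and indexed by the disjoint union of $S\neq\emptyset$ and $N$. For some $K\subseteq N$, the conditional covariance matrix of $S$ given $K$ is connected.
\end{lemma}

\begin{proof}
By induction it suffices to show that, for $k\in N$, either deleting $k$ or conditioning on $k$ leaves a connected matrix. Suppose deletion leaves at least two components. Each contains a neighbor of $k$. By \eqref{eq:rec}, conditioning on $k$ joins any two neighbors of $k$ in different components, so all neighbors of $k$ become connected to each other. It does not change an entry $\sigma_{xy}$ unless both $x$ and $y$ are neighbors of $k$. Hence a shortest path from any vertex to the set of neighbors survives.
\end{proof}

Let $\eps\subseteq[t]$ and $0<|\rho_0|,\ldots,|\rho_t|\leq1/3$. A \emph{path matrix of type $\eps$} is indexed by $0,1,\ldots,t+1$, has unit diagonal, and for $i<l$ has
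$$\sigma_{il}=\begin{cases}\rho_i\rho_{i+1}\cdots\rho_{l-1}&\text{if no element of $\eps$ lies strictly between $i$ and $l$,}\\0&\text{otherwise.}\end{cases}$$
It is diagonally dominant, hence positive definite.

\begin{lemma}\label{lem:path}
Take a path matrix of type $\eps$, and let $K\subseteq[t]$. If $j$ belongs to exactly one of $K$ and $\eps$, then given $K$ the remaining variables before $j$ are independent of those after $j$. Moreover, $\sigma_{0,t+1|K}\neq0$ if and only if $K=\eps$.
\end{lemma}

\begin{proof}
Let $i<j<l$. If $j\in\eps$, then $\sigma_{il}=0$, so the two sides of $j$ are independent. If $j\notin\eps$, then $\sigma_{il}=\sigma_{ij}\sigma_{jl}$, so they are independent given $j$. Further conditioning on variables in the two sides preserves this. Thus $\sigma_{0,t+1|K}=0$ for $K\neq\eps$, and Lemma \ref{lem:conn} forces $\sigma_{0,t+1|\eps}\neq0$.
\end{proof}

\subsection{Long implications}

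Let $m=n-5\geq1$ and name the variables $p,q,1,\ldots,m,v,d,a$. Put $r=m+2$ and
$$(w_0,\ldots,w_r)=(p,q,1,\ldots,m,d).$$
Let $\cq$ be any family of nonempty subsets of $[m]$. For $K\subseteq[m]$ define
$$S_K=\begin{cases}\{(pv|K),(pv|Kq)\}&\text{if }K\notin\cq,\\ \{(qv|K),(qv|Kp)\}&\text{if }K\in\cq.\end{cases}$$
We call these the \emph{main statements}. Let $\cm_\cq$ consist of the main statements, the statement $(dm|v)$, and the chain of $a$ along $w_0,\ldots,w_r$. It has $2^{m+1}+m+3=2^{n-4}+n-2$ elements. Note that $(qv|p)\notin\cm_\cq$, because $\emptyset\notin\cq$.

\begin{lemma}\label{lem:valid}
The set $\cm_\cq$ implies $(ad|\emptyset)$.
\end{lemma}

\begin{proof}
Suppose $\sigma_{ad}\neq0$. By the chain, consecutive terms of $p,q,1,\ldots,m,d$ are correlated. By $(dm|v)$, so are $m$ and $v$. Lemma \ref{lem:conn} gives $K\subseteq[m]$ such that the matrix of $p,q,v$ given $K$ is connected. If $K\notin\cq$, then $S_K$ and \eqref{eq:rec} give $\sigma_{pv|K}=0$ and $\sigma_{pq|K}\sigma_{qv|K}=0$, a contradiction. The case $K\in\cq$ is symmetric.
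\end{proof}

\begin{lemma}\label{lem:only}
The only statement outside $\cm_\cq$ that $\cm_\cq$ implies is $(ad|\emptyset)$.
\end{lemma}

\begin{proof}
A non-elementary statement implies two elementary statements with the same conditioning set and a common endpoint. There is no such pair in $\cm_\cq\cup\{(ad|\emptyset)\}$. So it suffices to find, for each elementary $\varphi$ outside this set, a \emph{solution} (a positive definite matrix satisfying $\cm_\cq$) in which $\varphi$ fails. Our matrices have unit diagonal, unmentioned entries are zero, and $\delta>0$ is small. The main statements hold whenever $p$ and $q$ lie in other components than $v$ of the graph on $p,q,1,\ldots,m,v$.

\emph{Case 1: $\varphi=(xy|L)$ involves neither $a$ nor $d$.} If $\{x,y\}$ is not $\{p,v\}$ or $\{q,v\}$, take $\sigma_{xy}=\delta$. Otherwise let $y=v$, $\{x,x'\}=\{p,q\}$ and $K=L\setminus x'$. Since $\varphi\notin\cm_\cq$, the statements in $S_K$ have endpoints $x',v$. Put a path matrix of type $K$ on $x,1,\ldots,m,v$. By Lemma \ref{lem:path} this is a solution in which $\varphi$ fails.

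\emph{Case 2: $\varphi$ involves $d$ but not $a$.} First let $\varphi=(dy|L)$.
\begin{itemize}
\item If $y\neq m$, take $\sigma_{dy}=\delta$.
\item If $y=m$ and $L$ contains some $z\neq v$, take $\sigma_{dz}=\sigma_{zm}=\delta$.
\item If $y=m$ and $L=\emptyset$, take $\sigma_{dv}=\sigma_{vm}=\delta$ and $\sigma_{dm}=\delta^2$.
\end{itemize}
Now let $\varphi=(xy|Ld)$. If $(xy|L)\notin\cm_\cq$, use Case 1. Otherwise $(xy|L)$ is a main statement, and we take $\sigma_{dx}=\sigma_{dy}=\delta$.

\emph{Case 3: $\varphi=(ay|L)$.} If $y=v$, take $\sigma_{av}=\delta$. So let $y=w_j$ and $L_0=L\setminus v$.

Suppose first that $(aw_j|L_0)$ is in the chain or equals $(ad|\emptyset)$. Then $v\in L$ and $(vw_j|L_0)\notin\cm_\cq$. Cases 1 and 2 give a solution in which $(vw_j|L_0)$ fails and $a$ is independent of everything. Change $\sigma_{av}$ to a small nonzero value. This is still a solution, and $\varphi$ fails by \eqref{eq:rec}.

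Otherwise we use the following solutions, in which $v$ is independent of everything. For $0\leq i<r$, let $\Sigma(i)$ have
$$\sigma_{w_{l-1}w_l}=\delta\quad(1\leq l\leq i),\qquad \sigma_{aw_l}=\delta^{l+1}\quad(0\leq l\leq i).$$
It remains a solution if an entry $\sigma_{w_kw_l}$ with $|k-l|\geq2$ is changed to $\delta$. Let $i$ be the least index with $w_i\in L_0\cup\{w_j\}$.
\begin{itemize}
\item If $i=j$, then $j<r$, and $\Sigma(j)$ has $\sigma_{aw_j|L}=\delta^{j+1}$.
\item If $i\leq j-2$, then $\Sigma(i)$ with $\sigma_{w_iw_j}=\delta$ has $\sigma_{aw_j|L}=-\delta^{i+2}$.
\item If $i=j-1$, then $L_0$ contains some $w_k$ with $k>j$. Take $\Sigma(j)$ with $\sigma_{w_iw_k}=\delta$. Then $(aw_j|w_i)$ holds, while $(aw_k|w_i)$ and $(w_jw_k|w_i)$ fail. The rest of $L$ is independent of everything, so $\varphi$ fails by \eqref{eq:rec}.
\end{itemize}

\emph{Case 4: $\varphi=(xy|La)$.} If $(xy|L)\notin\cm_\cq$, use Case 1 or 2. Otherwise, by \eqref{eq:rec}, we need a solution in which both $(ax|L)$ and $(ay|L)$ fail. For $(xy|L)=(dm|v)$, take $\Sigma(r-1)$ with $\sigma_{av}=\sigma_{dv}=\delta$. For a main statement $(xv|L)$, the statement $(ax|L)$ is not in the chain, since $(qv|p)\notin\cm_\cq$. Take the solution for $(ax|L)$ from the last part of Case 3, and change $\sigma_{av}$ to a small nonzero value.
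\end{proof}

The lemma remains true in the presence of additional variables. Indeed, an elementary statement involving a new variable $z$ fails if $z$ has covariance $\delta$ with its endpoints other than $z$, and all other off-diagonal entries vanish.

\begin{lemma}\label{lem:omit}
\textup{(1)} For each $K\subseteq[m]$, the set $\cm_\cq\setminus S_K$ does not imply $(ad|\emptyset)$.

\textup{(2)} For each $\varphi\in\cm_\emptyset$, the set $\cm_\emptyset\setminus\{\varphi\}$ does not imply $(ad|\emptyset)$.
\end{lemma}

\begin{proof}
A positive definite matrix on $p,q,1,\ldots,m,v$ can be extended to $d$ and $a$ as follows. Choose small nonzero $\sigma_{dv}$ and $\sigma_{ap}$, and let $(dm|v)$ and the chain dictate $\sigma_{dm}$ and the other $\sigma_{aw_j}$. If consecutive terms of $p,q,1,\ldots,m,v$ are correlated, then $\sigma_{ad}\neq0$.

Apply this to a path matrix on $p,q,1,\ldots,m,v$ of type $K$ or $Kq$. Lemma \ref{lem:path} gives $pq\ind v|K'$ for all $K'\subseteq[m]$ other than $K$, which proves (1). Also $(pv|Kq)$ holds for type $K$, and $(pv|K)$ holds for type $Kq$. This proves (2) for the main statements.

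To omit $(aw_j|w_{j-1})$, make $p$ independent of a path matrix on $q,1,\ldots,m,v$. Extend as above, but with $\sigma_{aw_l}=0$ for $l<j$ and $\sigma_{aw_j}$ small and nonzero. To omit $(dm|v)$, make $v$ independent of a path matrix on $w_0,\ldots,w_r$, and add $a$ as above.
\end{proof}

\noindent{\em Proof of Theorem \ref{thm:main}}: Take $\cm=\cm_\emptyset$ and rename $a,d$ as $X_1,X_2$. Lemma \ref{lem:valid} gives (1). Let $\cm'$ be a proper subset. By Lemma \ref{lem:only}, it implies nothing outside $\cm\cup\{(ad|\emptyset)\}$. For each $\varphi\in\cm\setminus\cm'$, Lemma \ref{lem:omit} gives a matrix satisfying $\cm\setminus\{\varphi\}$ and violating $(ad|\emptyset)$. By Lemma \ref{lem:valid} it also violates $\varphi$. This proves (2). The last assertion is Proposition \ref{prop:upper}. \qed

\medskip
\noindent{\em Proof of Corollary \ref{cor:list}}: In a deduction of $(ad|\emptyset)$ from $\cm_\cq$, consider the first step that produces a statement outside $\cm_\cq$. Its premises lie in $\cm_\cq$, and its conclusion is $(ad|\emptyset)$ by Lemma \ref{lem:only}. By Lemma \ref{lem:omit}, the premises are all of $\cm_\cq$ when $\cq=\emptyset$. In general they meet every $S_K$, so they determine $\cq$. There are $2^{2^m-1}$ choices of $\cq$.

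For the upper bound, take all valid implications among elementary statements with at most $2^n-n-1$ premises. Add the rules that pass between $A\ind B|C$ and the statements $(xy|C)$ with $x\in A$, $y\in B$. This list is complete by Proposition \ref{prop:upper}. There are fewer than $n^22^n$ elementary statements, so they have at most $(en^2)^{2^n}$ subsets of the permitted size. \qed

\subsection{Hiding the path}

Fix $t\geq2$. For each nonempty $\eps\subseteq[t]$ we will build a matrix $\Sigma^\eps$ that contains a hidden path of type $\eps$, but whose CI statements hardly depend on $\eps$.

For each binary digit, split $[t]$ into two sets according to that digit of $k-1$. This gives a family $\ct$ of $2\lceil\log_2t\rceil$ sets such that, for any $k\neq l$, some $T\in\ct$ contains $k$ and not $l$.

Start with three mutually independent Gaussian vectors, called \emph{sectors}. All $Y_k,Z_k,Z'_k$ below have variance one.
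\begin{itemize}
\item The first sector consists of $Y_0,\ldots,Y_{t+1}$, with a path matrix of type $\eps$, and two \emph{probes} $f,g$. For $k\in[t]$ we put $\Cov(f,Y_k)=c_k$ and $\Cov(g,Y_k)=1/c_k$, and we put $\Cov(f,g)=1$. The covariances of $f,g$ with $Y_0,Y_{t+1}$ are free.
\item The second consists of $Z_0,\ldots,Z_t$ and a probe $z_T$ for each $T\in\ct$. The covariances $\Cov(Z_k,Z_l)$ for $|k-l|\geq2$ and $\Cov(z_T,Z_k)$ for $k\in T$ are free. All other covariances of distinct variables are zero.
\item The third consists of $Z'_1,\ldots,Z'_{t+1}$ and probes $z'_T$, and is defined like the second.
\end{itemize}
The observed variables are the probes, the \emph{blocks}
$$B_k=(b_k,b_k',b_k'')^{\top}=P_k\,(Y_k,Z_k,Z_k')^{\top}\qquad(k\in[t]),$$
where $P_k$ is a $3\times3$ matrix, and
$$u=Y_0+Z_0+\xi,\qquad v=Y_{t+1}+Z'_{t+1}+\xi',$$
where $\xi,\xi'$ are independent Gaussian noise. Write $B_K=\bigcup_{k\in K}B_k$ and $\cb=B_{[t]}$. Let $U$ consist of $u$, $v$ and the probes.

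The \emph{parameters} are the $\rho_k$, the $c_k$, the free covariances, the entries of the $P_k$, and the variances of the variables in $U$. We choose them algebraically independent over $\mathbb{Q}$. The covariance matrix $\Sigma^\eps$ of $\cb\cup U$ is positive definite if the $\rho_k$ and the free covariances are small and the variances in $U$ are large.

\begin{lemma}\label{lem:hide}
Let $K\subseteq\cb$, and let $x,y$ be distinct observed variables outside $K$.
\begin{enumerate}
\item If $\{x,y\}=\{u,v\}$ and $K$ is a union of blocks, then $\sigma_{xy|K}\neq0$ if and only if $K=B_\eps$.
\item In all other cases, whether $\sigma_{xy|K}$ vanishes does not depend on $\eps$.
\item If $x\in\cb$, then $\sigma_{xu|K}\neq0$ and $\sigma_{xv|K}\neq0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Given a union of blocks the sectors stay independent, so $\sigma_{uv|B_J}$ is the covariance of $Y_0$ and $Y_{t+1}$ given $(Y_k)_{k\in J}$. Thus (1) follows from Lemma \ref{lem:path}.

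To show that $\sigma_{xy|K}\neq0$, it suffices to show that it is nonzero as a function of the parameters, so we may specialize them. Call $B_k$ \emph{full} if it lies in $K$, and \emph{split} if it has one or two elements in $K$. Let $\Pi_k$ be the orthogonal projection onto the span of $K\cap B_k$, written in the orthonormal basis $Y_k,Z_k,Z'_k$. As $P_k$ is generic, all entries of $\Pi_k$ are nonzero when $B_k$ is split. If $x\in B_k$, replace it by $x-\Pi_kx$. This does not change $\sigma_{xy|K}$, and the new vector has three nonzero coordinates. Treat $y$ likewise.

We dispose of two cases by making different blocks uncorrelated. If $x,y$ lie in the same block, $\sigma_{xy|K}$ becomes the inner product of two generic vectors in a subspace, which is nonzero. If $\{x,y\}=\{f,g\}$, it becomes $1-\sum_k(\Pi_k)_{11}$. This is a nonzero function of the $P_k$ unless $K$ is a single block, and in that case $\sigma_{fg|K}=0$ for every $\eps$.

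In the remaining cases at most one of $f,g$ is involved. Call the following covariances \emph{links}: the $\rho_k=\Cov(Y_k,Y_{k+1})$, the free covariances, and the covariances of $f$ or $g$ with $Y_1,\ldots,Y_t$. The links that are involved are algebraically independent.

Define a graph $H$, which does not depend on $\eps$, as follows. Its nodes are $x$, $y$, the split blocks, and the variables $Z_k,Z'_k$ of the full blocks. A split block $B_k$, or an endpoint in $B_k$, \emph{carries} $Y_k,Z_k,Z'_k$. The node $u$ carries $Y_0,Z_0$, the node $v$ carries $Y_{t+1},Z'_{t+1}$, and any other node carries itself. Two nodes are adjacent if they carry a common variable, or two variables joined by a link. We claim that $\sigma_{xy|K}\neq0$ if and only if $x$ and $y$ are connected in $H$.

Call a node a \emph{$Y$-node} if it carries a variable of the first sector. Any two $Y$-nodes other than the pair $u,v$ are adjacent: consecutive indices are linked by some $\rho_k$, other indices are linked in the second or third sector, and $f,g$ are linked to every $Y_k$. In particular the claim implies both (2) and (3).

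If $u$ and $v$ are both nodes, there is a split block, as we are not in case (1). So all $Y$-nodes lie in one component. Add the variables $Y_k$ of the full blocks to this component, or make them a new component if there is no $Y$-node. Variables in different components are now uncorrelated. Hence $\sigma_{xy|K}=0$ if $x$ and $y$ are not connected.

Otherwise take a shortest path from $x$ to $y$, of length $s$. An endpoint and a split block containing it are adjacent and have the same other neighbors, so no shortest path visits such a block. Hence the nodes of the path carry disjoint sets of variables, and we can choose a link for each edge. At most one chosen link is a $\rho_k$. Indeed, two would put three $Y$-nodes on the path, so it would be $u,B_j,v$ with links $\rho_0$ and $\rho_t$, forcing $t=1$.

Set all other links to zero. Then all products of two or more $\rho_k$ vanish. Choose an orthonormal basis of the span of each $K\cap B_k$, using $Y_k,Z_k,Z'_k$ for full blocks. The Gram matrix of these vectors is $I+E$, with $E$ linear in the chosen links. If $e_x,e_y$ are the vectors of their covariances with $x,y$, then
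$$\sigma_{xy|K}=\Cov(x,y)-e_x^{\top}(I-E+E^2-\cdots)e_y.$$
The terms of degree $s$ in the links come from walks of length $s$ from $x$ to $y$ along chosen links. Our path is the only such walk. Its term is, up to sign, the product of the chosen links, a nonzero coordinate of each endpoint, and an entry of $\Pi_k$ for each split block visited. This is nonzero, which proves the claim.
\end{proof}

To handle conditioning on variables outside $\cb$, we use that their variances are generic.

\begin{lemma}\label{lem:var}
Let $\{x,y\}$, $K$ and $W$ be disjoint. Suppose the variances of the variables in $W$ are algebraically independent over the field generated by the other entries of $\Sigma$. Then $(xy|KW)$ holds if and only if $x$ and $y$ lie in different components of the graph of the conditional covariance matrix of $xyW$ given $K$.
\end{lemma}

\begin{proof}
The statement holds if and only if the minor of that matrix with rows $xW$ and columns $yW$ vanishes. It certainly holds if $x$ and $y$ are not connected. Otherwise let $I$ be the interior of a shortest path. View the minor as a polynomial in the diagonal entries indexed by $W\setminus I$. The coefficient of their product is, up to sign, the minor with rows $xI$ and columns $yI$. In the order of the path this minor is triangular with nonzero diagonal.
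\end{proof}

\begin{defn}
A family of matrices $\Sigma^\eps$, for $\emptyset\neq\eps\subseteq[t]$, on a set of variables containing $\cb$ is \emph{coherent} if the following two conditions hold.
\begin{enumerate}
\item Each elementary statement $(xy|C)$ holds for all $\eps$, or fails for all $\eps$, or is \emph{exceptional}: $x,y\notin\cb$, and it fails for exactly one $\eps$, which satisfies $C\cap\cb=B_\eps$.
\item If $L$ denotes the set of all variables other than the $b'_k$ and $b''_k$, then $\Sigma^\eps_{L,L}$ does not depend on $\eps$.
\end{enumerate}
\end{defn}

\begin{lemma}\label{lem:coherent}
The parameters can be chosen, depending on $\eps$, so that the family $\Sigma^\eps$ is coherent.
\end{lemma}

\begin{proof}
Apply Lemma \ref{lem:var} with $K=C\cap\cb$ and $W=C\cap U$. By Lemma \ref{lem:hide}, the graph depends on $\eps$ only through the edge $uv$, which is added when $K=B_\eps$. If an endpoint lies in $\cb$, it is adjacent to whichever of $u,v$ are vertices, so this edge does not change the components. This proves (1), for any algebraically independent parameters.

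Since $\eps\neq\emptyset$, we have $\sigma_{uv}=0$. So the only entries of $\Sigma^\eps_{L,L}$ that involve $\eps$ are $\sigma_{b_kb_l}$ for $|k-l|\geq2$, $\sigma_{ub_l}$ for $l\geq2$, and $\sigma_{b_kv}$ for $k<t$. Each contains, with nonzero coefficient, a free covariance that occurs in no other entry of this submatrix: respectively $\Cov(Z_k,Z_l)$, $\Cov(Z_0,Z_l)$ and $\Cov(Z'_k,Z'_{t+1})$. Shift this parameter so as to cancel the contribution of the first sector. The shifts are rational functions of the $\rho_k$ and the $P_k$, so they preserve algebraic independence. They are small if the $\rho_k$ are small enough. This proves (2).
\end{proof}

\begin{lemma}\label{lem:add}
A coherent family can be extended to a coherent family with one more variable $w$, whose covariances with the variables in $L$ are arbitrarily prescribed, independently of $\eps$.
\end{lemma}

\begin{proof}
Choose the variance of $w$ and its covariances with the $b'_k,b''_k$ to be the same for all $\eps$, and algebraically independent over the field generated by all other entries. Take the variance large enough for positive definiteness. Condition (2) is clear. We have
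$$\sigma_{wy|C}=\sigma_{wy}-\sum_{k\in C}\beta_k\sigma_{wk},\qquad \beta_k=\frac{\sigma_{yk|C\setminus k}}{\sigma_{kk|C\setminus k}},$$
where the $\beta_k$ are the coefficients of the regression of $y$ on $C$. This is nonzero unless $y\in L$ and $\beta_k=0$ for all $k\in C\setminus L$. Such $k$ lie in $\cb$, so the statements $(yk|C\setminus k)$ are not exceptional. If they all hold, then $\sigma_{wy|C}=\sigma_{wy|C\cap L}$. In every case, the truth of $(wy|C)$ does not depend on $\eps$.

By Lemma \ref{lem:var}, $(xy|Cw)$ holds if and only if $(xy|C)$ holds and one of $(wx|C)$, $(wy|C)$ holds. So it either fails for all $\eps$, or holds for the same $\eps$ as $(xy|C)$.
\end{proof}

We now complete the construction using Lemma \ref{lem:add}. List the probes $z_T,z'_T$ as $h_1,\ldots,h_e$, where $e=4\lceil\log_2t\rceil$. For each $h=h_i$, with associated set $T$, add a variable $h^*$ with
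$$\sigma_{h^*b_k}=\sigma_{b_kb_k}/\sigma_{hb_k}\qquad(k\in T),$$
and with all its other covariances with $L$ equal to $1$. Then $(hh^*|b_k)$ holds for $k\in T$. Consecutive terms of the sequence
\begin{equation}\label{eq:seq}
u,\ b_1,\ldots,b_t,\ v,\ f,\ g,\ h_1^*,\ h_1,\ \ldots,\ h_e^*,\ h_e
\end{equation}
are correlated. Finally, add a variable $a$ with $\sigma_{au}=1$ that satisfies the chain along \eqref{eq:seq}. The result is a coherent family $\Sigma^\eps$ on $3t+8\lceil\log_2t\rceil+5$ variables, with $\sigma_{ah_e}\neq0$ for every $\eps$.

\subsection{Recovering the path}

Let $\cg$ be the set of statements that hold in at least one $\Sigma^\eps$. It does not contain $(ah_e|\emptyset)$. By the construction and Lemma \ref{lem:hide}(1), it contains the following statements.
\begin{enumerate}
\item[(a)] The chain of $a$ along \eqref{eq:seq}, the statements $(hh^*|b_k)$ above, and $(fg|B_k)$ for all $k$.
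\item[(b)] $(xy|B_K)$ for all $K\subseteq[t]$, where $x,y$ are probes from different sectors, or $\{x,y\}$ is $\{u,z'_T\}$ or $\{v,z_T\}$.
\item[(c)] $z_Tz'_T\ind B_l$ for $l\notin T$, and $z_Tz'_T\ind B_{k+1}|B_k$ for $k<t$ with $k+1\notin T$.
\item[(d)] $(uz_T|\emptyset)$, $(uz_T|B_1)$, $(vz'_T|\emptyset)$ and $(vz'_T|B_t)$.
\item[(e)] $(uv|B_K)$ for all $K\subseteq[t]$.
\end{enumerate}

\begin{lemma}\label{lem:force}
The set $\cg$ implies $(ah_e|\emptyset)$.
\end{lemma}

\begin{proof}
Take any regular Gaussian satisfying (a)--(e), and suppose $\sigma_{ah_e}\neq0$. Then consecutive terms of \eqref{eq:seq} are correlated. Regard the centered variables as vectors, with covariance as inner product. Let $V_k$ be the span of $B_k$, and let $\pi_k$ and $\pi_{kl}$ be the orthogonal projections onto $V_k$ and $V_k+V_l$. If two variables are independent both marginally and given a set, their projections onto the span of that set are orthogonal.

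\emph{Splitting one block.} By (a), $\langle\pi_kf,\pi_kg\rangle=\sigma_{fg}\neq0$. Also $\sigma_{hh^*}\neq0$ and $(hh^*|b_k)$ give $\pi_kz_T\neq0$ and $\pi_kz'_T\neq0$ for $k\in T$. By (b), the projections of the three kinds of probes span mutually orthogonal nonzero subspaces of $V_k$. As $\dim V_k=3$, these are lines. Reusing our notation, let $Y_k,Z_k,Z'_k$ be unit vectors spanning them. Each is orthogonal to the probes of the other two kinds.

\emph{Splitting two blocks.} Let $k\neq l$, and let $\cz$ and $\cz'$ be spanned by the $\pi_{kl}z_T$ and the $\pi_{kl}z'_T$. They are orthogonal by (b). Using (c), for a set $T$ containing only $k$ of the two indices and for one containing only $l$, we see that both have dimension at least two. Since $Y_k,Y_l$ are orthogonal to both, we get an orthogonal decomposition
$$V_k+V_l=\operatorname{span}(Y_k,Y_l)\oplus\cz\oplus\cz'.$$
By (b), $\pi_{kl}f$ and $\pi_{kl}g$ lie in the first summand. We have
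$$\langle f,Y_k\rangle\langle g,Y_k\rangle=\sigma_{fg}=\langle f,Y_l\rangle\langle g,Y_l\rangle\neq0.$$
So one of the two probes, say $f$, has $|\langle f,Y_l\rangle|\geq|\langle f,Y_k\rangle|>0$. Since $|\langle Y_k,Y_l\rangle|<1$, the vector $\pi_{kl}f$ is not a multiple of $Y_k$. Thus $Y_k$ and $\pi_{kl}f$ span the first summand. The vector $Z_k$ is orthogonal to both of them and to $\cz'$, so $Z_k\in\cz$. In the same way $Z_l\in\cz$ and $Z'_k,Z'_l\in\cz'$. Hence the three families $(Y_k)$, $(Z_k)$, $(Z'_k)$ are mutually orthogonal.

\emph{The path.} By (b), $u$ is orthogonal to every $Z'_k$, and $v$ to every $Z_k$. Therefore
\begin{equation}\label{eq:reduce}
\sigma_{uv|B_K}=\Cov\bigl(u,v\mid (Y_k)_{k\in K}\bigr)\qquad\text{for all }K\subseteq[t].
\end{equation}
Choose $T$ containing $k$ and not $k+1$. Then (c) shows that $Z_k$ and $Z'_k$ are orthogonal to $V_{k+1}$. By (d), $u\perp Z_1$ and $v\perp Z'_t$. So the nonzero numbers $\sigma_{ub_1}$, $\sigma_{b_kb_{k+1}}$ and $\sigma_{b_tv}$ are multiples of $\langle u,Y_1\rangle$, $\langle Y_k,Y_{k+1}\rangle$ and $\langle Y_t,v\rangle$, respectively. Thus the positive definite covariance matrix of $u,Y_1,\ldots,Y_t,v$ is connected. By Lemma \ref{lem:conn}, \eqref{eq:reduce} is nonzero for some $K$. This contradicts (e).
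\end{proof}

\noindent{\em Proof of Theorem \ref{thm:disj}}: Rename $a,h_e$ as $X_1,X_2$. We show that the implication of Lemma \ref{lem:force} has the required property. Extend every $\Sigma^\eps$ by any number of independent variables, and let $\cg^+\supseteq\cg$ be the set of statements that hold in at least one of the extended matrices.

Each statement $A\ind B|C$ in $\cg^+$ fails for at most one $\eps$. Indeed, by coherence, its components $(xy|C)$ can fail only when $C\cap\cb=B_\eps$. There are $2^t-1$ choices of $\eps$. So if a valid disjunctive rule has fewer than $2^t-1$ premises, all in $\cg^+$, then they hold simultaneously in some $\Sigma^\eps$. One of its conclusions then holds in $\Sigma^\eps$, and therefore lies in $\cg^+$.

Consequently, the truth assignment that makes exactly the statements of $\cg^+$ true satisfies every valid disjunctive rule with fewer than $2^t-1$ premises. It makes all of $\cg$ true and $X_1\ind X_2$ false, so it violates the implication of Lemma \ref{lem:force}. \qed

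\end{document}
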